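\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}

\begin{document}

\title{A $3k-4$ theorem for sums of two dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p<q$ be coprime positive integers and let $A$ be a finite set of integers with $\min A=0$ and $\gcd(A)=1$. We prove that
$$|p\cdot A+q\cdot A|\ge (p+q)|A|+\min\{h(A),|A|\}-C,$$
where $C$ depends only on $p$ and $q$. Here $h(A)$ counts the integers of $[0,\max A]\setminus A$ whose residues modulo $p$ and modulo $q$ both occur in $A$. This is the analogue of Freiman's $3k-4$ theorem for sums of two dilates.

We also find the best possible coefficient of $|A|$ in the main theorem of Hamidoune and Ru\'e on $2\cdot A+k\cdot A$, and extend that theorem to all such pairs with $q\ge3$.
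\end{abstract}

\maketitle

\section{Introduction}

For sets $A,B$ of integers and an integer $m$, write
$$A+B=\{a+b : a\in A,\ b\in B\},\qquad m\cdot A=\{ma : a\in A\}.$$
Let $p<q$ be coprime positive integers. Affine transformations of $A$ do not change $|p\cdot A+q\cdot A|$, so it is enough to study \emph{normal} sets, that is, finite sets with $\min A=0$ and $\gcd(A)=1$.

Bukh~\cite{Bukh} showed that $|p\cdot A+q\cdot A|\ge(p+q)|A|-o(|A|)$. Cilleruelo, Hamidoune and Serra~\cite{CHS} found the exact error term for large sets when $p=1$ and $q$ is prime. Hamidoune and Ru\'e~\cite{HR} treated the pair $(2,k)$, with $k$ an odd prime. Their main theorem concerns a normal set with $|A|>8k^k$ which meets some class modulo $k$ but misses one of its subclasses modulo $k^2$. It asserts that
\begin{equation}\label{HR}
|2\cdot A+k\cdot A|>(k+2)|A|.
\end{equation}
Some composite coefficients were handled by Du, Cao and Sun~\cite{DCS} and by Ljuji\'c~\cite{Lj}. Balog and Shakan~\cite{BS} then obtained a bounded error term for all $p,q$, and Shakan~\cite{Sh} did so for any number of dilates.

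The theorem of Hamidoune and Ru\'e says that a small sum of dilates forces some structure on $A$. The model for such results is Freiman's $3k-4$ theorem~\cite{Fr}: a normal set missing $h$ integers of $[0,\max A]$ satisfies $|A+A|\ge 2|A|+\min\{h,|A|\}-3$. Freiman, Herzog, Longobardi, Maj and Stanchescu~\cite{FHLMS} proved the analogue
\begin{equation}\label{FH}
|A+2\cdot A|\ge \min\{3|A|+h-2,\ 4|A|-4\}.
\end{equation}
We know of no earlier theorem of this strength for any other pair $p<q$.

In general $A$ cannot be compared with an interval, since deleting whole classes modulo $p$ or $q$ from an interval keeps the sum of dilates small. We therefore define the \emph{hull} of a normal set by
$$H(A)=[0,\max A]\cap(A+p\Z)\cap(A+q\Z),$$
and call the $h(A)=|H(A)|-|A|$ elements of $H(A)\setminus A$ its \emph{holes}. Our main result, Theorem~\ref{main}, is that every normal set satisfies
\begin{equation}\label{intro1}
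|p\cdot A+q\cdot A|\ge (p+q)|A|+\min\{h(A),|A|\}-C,
\end{equation}
with $C=C(p,q)$. Thus a large set violating \eqref{HR} is its own hull with boundedly many points removed. A description of the same kind persists up to $|2\cdot A+k\cdot A|=(k+3)|A|-C-1$.

For each pair $p,q$ there are arbitrarily large sets with $h(A)=|A|+O(1)$ that attain \eqref{intro1} up to a constant. For each pair with $p\ge2$, the entry $|A|$ in the minimum cannot be replaced by $(1+\eta)|A|$ with $\eta>0$. The coefficient $1$ of $h(A)$ is the largest one valid for all pairs, even among those with $p=2$.

We also obtain the optimal form of \eqref{HR} itself. By Theorem~\ref{semi}, if $q\ge3$ and a normal set meets a class modulo $q$ but misses one of its subclasses modulo $q^2$, then
$$|p\cdot A+q\cdot A|\ge (p+q)\frac{q^2}{q^2-1}|A|-C.$$
An interval with one class modulo $q^2$ removed attains this bound up to a constant.

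Both proofs use compactness and give no value for $C$. In particular they do not lower the explicit threshold $8k^k$. We also leave open the best coefficient of $h(A)$ for an individual pair.

Section 2 lists the known results that we use, and Section 3 contains four auxiliary statements. In Section 4 we prove a version of \eqref{intro1} in the product of $\R$ with a compact group, and we examine the case of equality. Section 5 returns to the integers. A model of this type for dense sets of integers was used by Eberhard, Green and Manners~\cite{EGM}. Our slicing of sets according to the size of their fibres is in the spirit of the local densities of Krachun and Petrov~\cite{KP} and the lattice densities of Conlon and Lim~\cite{CL}.

\section{Preliminaries and terminology}

Constants depend only on $p$ and $q$. We often write $mX$ for the dilate $m\cdot X$, and we put $x^+=\max\{x,0\}$. As in~\cite{HR}, an \emph{$m$-component} of a set of integers is a nonempty intersection of it with a class modulo $m$. The set is \emph{$m$-semi-full} if each $m$-component meets $m$ classes modulo $m^2$. The \emph{excess} of a finite set is
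$$e(A)=|pA+qA|-(p+q)|A|,$$
and $\ell(A)=\max A-\min A$. We use four known results.

\begin{lemma}[Balog--Shakan~\cite{BS}]\label{BS}
There is a constant $B\ge0$ such that $e(A)\ge-B$ for every finite $A\subset\Z$.
\end{lemma}

\begin{lemma}[Lev--Smeliansky~\cite{LS}]\label{LS}
If $X,Y\subset\Z$ are finite and nonempty, $\gcd(X-X)=1$ and $\ell(Y)\le\ell(X)$, then $|X+Y|\ge\min\{\ell(X)+|Y|,\ |X|+2|Y|-3\}$.
\end{lemma}

\begin{lemma}[Freiman; see {\cite[Theorem 1.2]{Bilu}}]\label{Fr}
Given $K$ and $m$, there is a constant $c$ with the following property. Every sufficiently large finite $A\subset\Z$ with $|A+A|\le K|A|$ lies in the image of a box $P\subset\Z^d$, with $d\le c$ and $|P|\le c|A|$, under an affine map $\Z^d\to\Z$ which is injective on the $m$-fold sum $P+\dots+P$.
\end{lemma}

For subsets of the topological groups below, $|X|$ denotes Haar measure. All these groups are abelian and metrizable, and all sets that we add are bounded and $\sigma$-compact. This class of sets is closed under sums, projections and taking fibres. It also contains, for each of its members, the set of points whose fibre has measure greater than a given number.

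\begin{lemma}[Kneser~\cite{Kn}]\label{Kn}
If $U,V$ are nonempty subsets of a compact group and $|U+V|<|U|+|V|$, then the stabilizer $N$ of $U+V$ is open and $|U+V|=|U+N|+|V+N|-|N|$.
\end{lemma}

Let $K$ be a compact group and let $U\subset\R\times K$. The \emph{width} of $U$ is the diameter of its projection to $\R$. We call $U$ \emph{generating} if its projection to $K$ lies in no coset of a proper open subgroup. Nonempty sets $U,V\subset\R\times K$ satisfy
\begin{equation}\label{BM}
|U+V|\ge|U|+|V|.
\end{equation}
Indeed, we may assume them compact. If $u$ is a rightmost point of $U$ and $v$ a leftmost point of $V$, then $U+v$ and $u+V$ meet in a null set.

Put $\Z_m=\varprojlim\Z/m^i\Z$, so that $\Z_1$ is trivial. Let $R$ and $S$ be the sets of residues of a normal set modulo $p$ and modulo $q$, and let $r$ and $s$ be their sizes. Put
$$H_p=R+p\Z_p,\qquad H_q=S+q\Z_q,$$
and \emph{normalize the measures of $\Z_p$ and $\Z_q$ by $|H_p|=|H_q|=1$}. A class modulo $q$ in $\Z_q$ then has measure $1/s$.

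If $K$ is a proper open subgroup of $\Z_q$, then $K+q\Z_q=d\Z_q$ for some divisor $d>1$ of $q$. By normality, $H_q$ meets at least two cosets of $K+q\Z_q$. The same holds for $p$.

\section{Tools}

The first two statements reduce the problem to sets for which $|A|$, $h(A)$ and $\max A$ are comparable.

\begin{proposition}\label{length}
There is a constant $C$ such that every normal set with $e(A)\le2|A|-C$ satisfies $\max A\le C|A|$.
\end{proposition}

\begin{proof}
By Lemma~\ref{BS}, $n=|A|$ is large when $C$ is. Pl\"unnecke's inequality~\cite[Chapter 6]{TV} says that $|X+Y|\le K|X|$ implies $|Y+Y|\le K^2|X|$. Hence $|A+A|=O(n)$. By Lemma~\ref{Fr} with $m=p+q$, we may lift $A$ to a subset of a box $P\subset\Z^d$ without changing its excess.

Let the longest side of $P$ have $N\ge n^{1/c}$ points. Split the lifted set into $m\le cn/N$ nonempty parts along lines parallel to that side. If $m=1$, normality gives $\max A\le N\le cn$.

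Suppose that $m\ge2$. Let the parts have sizes $n_1,\dots,n_m$ and lie over the points $u_1<\dots<u_m$ of $\Z^{d-1}$, ordered lexicographically. Since
$$(p+q)u_i<pu_{i+1}+qu_i<pu_i+qu_{i+1}<(p+q)u_{i+1},$$
Lemma~\ref{BS} gives
$$e(A)\ge-Bm+2\sum_{i<m}(n_i+n_{i+1}-1)\ge2n+2(n-n_1-n_m)-(B+2)m.$$
If $N\le n/4$, this is at least $3n-o(n)$. Otherwise $m\le4c$, and it is at least $2n-O(1)$. Both are impossible for large $C$.
\end{proof}

\begin{lemma}\label{shrink}
Let $A$ be normal with $e(A)\le\min\{h(A),|A|\}-k$, where $k\ge0$. Then there is a normal set $A'$ with $e(A')\le\min\{h(A'),|A'|\}-k+O(1)$ and $\max A'=O(h(A')+1)$.
\end{lemma}

\begin{proof}
Put $L=\max A$, $h=h(A)$ and $D=(pq)^2(2h+1)$. We may assume that $L\ge5D$. The periodic sets
$$\mathcal H=(A+p\Z)\cap(A+q\Z),\qquad \mathcal K=(qA+p\Z)\cap(pA+q\Z)$$
have the same density, and $pA+qA\subset\mathcal K$. So, if $pA+qA$ misses $g$ elements of $\mathcal K\cap[0,(p+q)L]$, then
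$$e(A)=(p+q)h-g+O(1).$$

For $z\in\mathcal K$, the values of $x$ in the solutions $x,y\in\mathcal H$ of $px+qy=z$ include a full class modulo $pq^2$. If $D\le z\le(p+q)L-D$, the conditions $0\le x,y\le L$ leave an interval of length at least $D/p$ for $x$. This gives $2h+1$ solutions in $H(A)$, and a hole occurs in at most two of them. Thus all $g$ missing elements lie within $D$ of the ends. They are therefore determined by $A\cap[0,D]$ and $A\cap[L-D,L]$.

Choose $L'\in[4D,5D]$ with $L'\equiv L\pmod{pq}$ and put
$$A'=(A\cap[0,D])\cup(\mathcal H\cap(D,L'-D))\cup\big((A\cap[L-D,L])+L'-L\big).$$
This set is normal and has the same $\mathcal H$. It has $h'\le h\le|A'|$ holes, and hence the same $g$. Therefore
$$e(A')-h'=e(A)-h-(p+q-1)(h-h')+O(1).$$
The first assertion follows. Since $e(A')\ge-B$ and $e(A)\le h$, we also get $h=O(h'+1)$.
\end{proof}

The next lemma adapts the argument of Ruzsa~\cite{Ru} and of Lev and Smeliansky~\cite{LS}.

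\begin{lemma}\label{3k4}
Let $K$ be compact and let $V\subset\R\times K$ be a generating set of positive measure and width $\ell$. If $U$ is nonempty and has width less than $\ell$, then
$$|U+V|\ge|U|+|V|+\min\{\ell|K|-|V|,\ |U|\}.$$
\end{lemma}

\begin{proof}
We may assume $U$ and $V$ compact, by approximation from within. Indeed, a subset of $V$ of positive measure becomes generating after finitely many points of $V$ are added.

Translate so that $V$ contains $0$ and a point $w$ with first coordinate $\ell$. Put $W=U+V$, and let a tilde denote images in the compact group $(\R\times K)/\Z w$, which has measure $\ell|K|$. Then $|\tilde U|=|U|$ and $|\tilde V|=|V|$. Each point of $\tilde U$ has two preimages in $W$, so $|W|\ge|\tilde W|+|U|$.

We may therefore assume that $|\tilde W|<\min\{\ell|K|,|U|+|V|\}$. By Lemma~\ref{Kn}, the stabilizer $N$ of $\tilde W$ is a proper open subgroup. Since $V$ is generating, $\tilde V\not\subset N$, and so $\tilde W\ne\tilde U+N$. Choose $u\in\tilde U$ and $v\in\tilde V$ such that $u+v+N$ is disjoint from $\tilde U$. Let $U_1$ and $V_1$ be the parts of $U$ and $V$ over $u+N$ and $v+N$. Applying \eqref{BM} to $U_1+V_1$, we obtain
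\begin{align*}
|W|&\ge|\tilde W|-|N|+|U|+|U_1|+|V_1|\\
&=|U|+\big(|\tilde U+N|-|N|+|U_1|\big)+\big(|\tilde V+N|-|N|+|V_1|\big)\ge2|U|+|V|.\qedhere
\end{align*}
\end{proof}

We now introduce a substitute for the marginal sets of~\cite{HR}. For each $j\in S$, let $F_j^1,F_j^2,\dots$ be nonempty subsets of $j+q\Z_q$ whose measures tend to $\sigma_j$. Let $T\subset H_q$ be a nonempty set whose parts $T_j=T\cap(j+q\Z_q)$ satisfy $|T_j|\le\sigma_j$. Put
$$\tau=|T|,\qquad\Delta=\sum_j\sigma_j-\tau,\qquad M(T)=\liminf_{m\to\infty}\ q\sum_j|pF_j^m+qT|-q\tau.$$

\begin{lemma}\label{marg}
With $M=M(T)$, the following hold.
\begin{enumerate}
\item[(i)] If $|T_i|=0$ for some $i\in S$, then $M\ge\tau$. The inequality is strict if some $j$ has $|T_j|>0$ and $\sigma_j\le\sigma_i$.
\item[(ii)] We have $M\ge q\Delta$, and at least one of
$$\text{\rm(a) }M\ge\tau,\qquad\text{\rm(b) }M\ge q(1-\tau),\qquad\text{\rm(c) }M\ge\max\Big\{q\Delta+\frac\tau2,\ \frac{q\Delta+1}2\Big\}.$$
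\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the lower limit and along which each $g_j=\lim q|pF_j^m+qT|$ exists. Then
$$M=\sum_j(g_j-q|T_j|),\qquad\max\{q\sigma_j,\tau\}\le g_j\le q/s.$$
This gives $M\ge q\Delta$ and the first part of (i).

Suppose that $g_j<q\sigma_j+\tau$. Then Lemma~\ref{Kn} applies to $pF_j^m+qT$ for large $m$, and the stabilizers are subgroups of $q\Z_q$ with measure bounded below. One of them, say $qK$, occurs infinitely often, and
\begin{equation}\label{kn}
g_j\ge q\sigma_j+|T+K|-|K|,\qquad g_j\ge|T+K|.
\end{equation}

Assume that $M=\tau$ in the second part of (i). Then
$$\tau\le g_j=q|T_j|\le q\sigma_j\le q\sigma_i\le g_i=\tau.$$
By \eqref{kn}, $T$ is a coset of $K$ up to a null set. A coset is evenly spread over the classes modulo $q$ that it meets. Since $|T_j|=\tau/q$, it meets all of them, contrary to $|T_i|=0$.

For (ii) we may assume that $M<\tau$. Then every $T_j$ has positive measure, and \eqref{kn} is available for every $j$. If all $g_j$ equal $q/s$, then (b) holds. If $g_j<q/s$, the corresponding $K$ is proper, so $T$ meets two of its cosets and $|T+K|-|K|\ge\tau/2$. As $M<\tau$, there is only one such $j$. Put $\delta_i=1/s-|T_i|$ and $\delta=\sum_{i\ne j}\delta_i$. Then
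$$M\ge q(\delta+\sigma_j-|T_j|)+|T+K|-|K|,\qquad\Delta\le\delta+\sigma_j-|T_j|.$$
To obtain (c), it remains to show that $|T+K|-|K|\ge(1-q\delta)/2$.

The subgroup $K_1=K+q\Z_q$ is proper, so $s|K_1|\le q/2$. The set $H_q$ meets $n\ge2$ of its cosets, and $n|K_1|\ge1$. In each of these cosets $C$ other than $j+K_1$, choose a class $i+q\Z_q$ with $i\in S$. All cosets of $K$ in $C$ meet this class in equal measure, whence
$$|(T+K)\cap C|\ge s|T_i||K_1|\ge|K_1|-q\delta_i/2.$$
The coset $j+K_1$ contributes at least $|K|$ to $|T+K|$. Summing, we get $|T+K|-|K|\ge(n-1)|K_1|-q\delta/2\ge(1-q\delta)/2$.
\end{proof}

\section{Dilates sum measure}

Let $G$ be a compact group of measure $1$ on which multiplication by $p$ and by $q$ are automorphisms. Put
$$\Lambda=\R\times G,\qquad\Gamma=\Lambda\times\Z_p,\qquad H=[0,1]\times G\times H_p\times H_q,$$
so that $|H|=1$. Multiplication by $q$ multiplies measures by $q$ on $\R$, divides them by $q$ on $\Z_q$, and preserves them on the other factors. The same holds for $p$.

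Throughout this section $E\subset H$ is a set which meets in positive measure every class of $R$ (in the coordinate $\Z_p$) and every class of $S$ (in the coordinate $\Z_q$). The set $E'\subset H$ is $E$ together with finitely many points, and $Y$ is the projection of $E'$ to $\Gamma$. We study
$$e'=|pE+qE'|-(p+q)|E|.$$
Lemma~\ref{marg} and the next three lemmas do not use $p<q$. When $p\ge2$, they may therefore be applied with $p$ and $q$ exchanged.

For $X\subset\Gamma$, let $\bar X$ be its projection to $\Lambda$ and let $X_t\subset\Z_p$ be its fibre over $t\in\Lambda$.

\begin{lemma}\label{rows}
Let $X,Z\subset\Gamma$ be nonempty, let $\zeta=\sup_t|Z_t|$ and let $t^*\in\bar Z$. Then
$$|pX+qZ|\ge q|Z|+p\int_{\bar X}\max\{\zeta,|pX_t+qZ_{t^*}|\}\,dt.$$
\end{lemma}

\begin{proof}
Let $U_\beta\subset\Lambda$ be the set over which the fibre of $pX+qZ$ has measure greater than $\beta$. For $\beta<\zeta$ it contains $p\bar X+q\{t:|Z_t|>\beta\}$, so \eqref{BM} gives
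\begin{equation}\label{level}
|U_\beta|\ge p|\bar X|+q|\{t:|Z_t|>\beta\}|.
\end{equation}
For $\beta\ge\zeta$ it contains $pt+qt^*$ whenever $|pX_t+qZ_{t^*}|>\beta$. Integrate over $\beta$.
\end{proof}

In particular, every nonempty $X\subset Y$ satisfies
$$\gamma(X):=|pX+qY|-p|X|-q|Y|\ge0.$$

For $j\in S$, let $E_j$ be the part of $E$ in the class $j$. For $c\in\Gamma$, let $E_c$, $E'_c$ and $E_{j,c}$ denote fibres in $\Z_q$. Put
$$\tau(c)=|E_c|,\qquad\sigma_j=\sup_c|E_{j,c}|,\qquad X_{j,\alpha}=\{c:|E_{j,c}|>\alpha\}.$$
Define $M(E'_c)$ as in Lemma~\ref{marg}, taking for $F_j^m$ fibres of $E_j$ whose measures tend to $\sigma_j$.

\begin{lemma}\label{cols}
$\displaystyle e'\ge\int_YM(E'_c)\,dc+\sum_j\int_0^{\sigma_j}\gamma(X_{j,\alpha})\,d\alpha$.
\end{lemma}

\begin{proof}
The sets $pE_j+qE'$ are disjoint. Consider the points of $\Gamma$ over which $pE_j+qE'$ has a fibre of measure greater than $\alpha$. For $\alpha<\sigma_j$ they include $pX_{j,\alpha}+qY$. For $\alpha\ge\sigma_j$ they include a translate of $q\{c:|pF_j^m+qE'_c|>\alpha\}$. Hence
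\begin{align*}
|pE_j+qE'|&\ge\int_0^{\sigma_j}|pX_{j,\alpha}+qY|\,d\alpha+q\int_Y\big(|pF_j^m+qE'_c|-\sigma_j\big)\,dc\\
&=\int_0^{\sigma_j}\gamma(X_{j,\alpha})\,d\alpha+p|E_j|+q\int_Y|pF_j^m+qE'_c|\,dc.
\end{align*}
Sum over $j$ and apply Fatou's lemma.
\end{proof}

Next we show that a small sum forces large fibres.

\begin{lemma}\label{path}
We have
\begin{equation}\label{pathineq}
|pE+qE|-(p+q)|E|\ge\int_\Gamma\min\Big\{\tau,\ \frac{p+q}{2q},\ (p+q)(1-\tau)\Big\}\,dc.
\end{equation}
If $|pE+qE|\le(p+q+1)|E|$, then $\tau\ge\theta$ on a set of positive measure, where
$$\theta=\min\Big\{\frac{p+q}{2q},\ \frac{p+q}{p+q+1}\Big\}.$$
\end{lemma}

\begin{proof}
Let $E(u)$ and $E_j(u)$ be the slices with first coordinate $u\in\R$. Put $\phi_j(u)=(p+q)|pE_j(u)+qE(u)|$ if $E_j(u)\ne\emptyset$, and $\phi_j(u)=|E(u)|$ otherwise. We claim that $|pE_j+qE|\ge\int\phi_j$.

By Fatou's lemma we may assume $E$ compact. Let $P$ be the projection of $E_j$ to $\R$. Let $x(u)$ be the largest element of $P$ not exceeding $u$, or $\min P$ if there is none. The function $z(u)=px(u)+qu$ is increasing. Almost everywhere $z'\ge q$, and $z'=p+q$ almost everywhere on $P$. The slice of $pE_j+qE$ at $z(u)$ contains $pE_j(x(u))+qE(u)$, which has measure at least $|E(u)|/q$. The claim now follows from the inequality $\int f\ge\int f(z(u))z'(u)\,du$, valid for Borel $f\ge0$.

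If $F\subset\Z_q$ is a nonempty fibre of $E_j(u)$, then
$$|pE_j(u)+qE(u)|\ge\int|pF+qE_c|\,dc,$$
the integral being over the points $c$ with first coordinate $u$. Let $|F|$ tend to its supremum. This shows that $\phi_j(u)\ge(p+q)|E_j(u)|$.

Call $u$ \emph{complete} if no $E_j(u)$ is empty. The quantity $\sum_j\phi_j(u)-(p+q)|E(u)|$ is at least $|E(u)|$ for incomplete $u$. For complete $u$, Lemma~\ref{marg}(ii), applied to the fibres of the slice, shows that it is at least
$$\int\frac{p+q}q\min\Big\{\tau,\ \frac12,\ q(1-\tau)\Big\}\,dc.$$
This proves \eqref{pathineq}.

The last integrand exceeds $\tau$ when $0<\tau<\theta$. Suppose that $\tau<\theta$ almost everywhere and that $|pE+qE|\le(p+q+1)|E|$. Then almost every $c$ with $\tau(c)>0$ lies over an incomplete $u$. Take $E'=E$ and choose $j$ with $\sigma_j$ least. By Lemma~\ref{marg}(i), $M(E_c)\ge\tau(c)$ almost everywhere on $Y$, strictly where $|E_{j,c}|>0$. Since $|E_j|>0$, Lemma~\ref{cols} gives $e'>|E|$, a contradiction.
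\end{proof}

The following lemma controls the second term in Lemma~\ref{cols}.

\begin{lemma}\label{nested}
Assume that $\bar Y$ is generating and has width $1$. If $p\ge2$, assume also that $|Y_{t^*}|\ge1-\epsilon$ for some $t^*$, where $\epsilon=1/(2p+2)$. Then there is an $\omega\in[0,1]$ such that every nonempty $X\subset Y$ satisfies
$$\Phi(X):=\gamma(X)+p(|Y|-|X|)\ge\omega(1-|X|)+(1-\omega)|X|.$$
Moreover, if $|X|=|Y|<1$ and $\gamma(X)\le\min\{|Y|,1-|Y|\}$, then $|Y|\le1/2$ and $Y=\bar X\times H_p$ up to a null set.
\end{lemma}

\begin{proof}
Write $x=|X|$, $y=|Y|$, $\chi(t)=|X_t|$ and $\psi(t)=|Y_t|$.

Let $p=1$. Lemma~\ref{3k4} gives $\gamma\ge\min\{q(1-y),x\}$, which implies the last assertion. If $y\le1/2$, take $\omega=0$. Otherwise $\gamma\ge2x(1-y)$, and we may take $\omega=y$.

Let $p\ge2$. We shall find $\Theta\le1$, depending only on $Y$, such that each $X$ satisfies one of the following:
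\begin{enumerate}
\item[(A)] $\gamma\ge x$, with equality only if $\chi=1$ almost everywhere on $\bar X$;
\item[(B)] $\Theta\ge\min\{1,2x\}$ and $\Phi\ge\Theta-x$, the latter strictly if $x=y<1$.
\end{enumerate}
This suffices. If $\Theta=1$ and $y>1/2$, take $\omega=1$, noting that (A) gives $\Phi\ge2y-x$. Otherwise take $\omega=0$, noting that (B) then gives $\Theta\ge2x$. Under the hypotheses of the last assertion (B) is impossible, so (A) holds with $\gamma=x\le1-x$.

\smallskip
\emph{The case $p=2$.} Here $H_2=\Z_2$, and we take $\Theta=1$. Pair each point of $\Gamma$ whose last coordinate is even with the point obtained by adding $1$ to that coordinate. Represent a pair by its even point. Let $Z_1$ be the set of pairs meeting $Y$, and $Z_2$ the set of pairs contained in $Y$. The even and odd parts of $Y$ give disjoint parts of $2X+qY$. Translating one of these and passing to their union and intersection, we get
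$$|2X+qY|\ge|2X+qZ_1|+|2X+qZ_2|,\qquad|Z_1|+|Z_2|=y.$$

The fibre of $Z_i$ over $t^*$ has measure at least $1/3$ in the group $2\Z_2$, which has measure $1/2$. So $2X_t+q(Z_i)_{t^*}=2\Z_2$ when $\chi(t)>1/3$. Put $m(t)=1$ in that case and $m(t)=2/3$ otherwise. Lemma~\ref{rows} gives $|2X+qZ_i|\ge q|Z_i|+x+I$, where
$$I=\int_{\bar X}(m-\chi)\ge\int\min\{\chi,1-\chi\}.$$
The large fibre and the hypothesis on $\bar Y$ also show that $Z_1$ is generating in $\R\times G\times2\Z_2$. Put $u=1-2|Z_1|$ and apply Lemma~\ref{3k4} to $2X+qZ_1$. Altogether,
$$\gamma\ge I+\max\big\{I,\ \min\{qu/2,x\}\big\}.$$

If $qu/2\ge x$, then (A) holds. Otherwise $\gamma\ge I+u$, strictly unless $I=u=0$. The points of $Y$ whose partner is outside $Y$ have measure $|Z_1|-|Z_2|=1-y-u$. Those among them that lie in $X$ have measure at most $\int\min\{\chi,1-\chi\}\le I$. Hence $I+u\ge1-y-(y-x)$, and (B) follows.

\smallskip
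\emph{The case $p\ge3$.} Put
$$D=\{t:\psi(t)>1/2\},\qquad\Theta=\min\{1,3|D|\},\qquad v=1-|\bar Y|,\qquad\chi^*=\sup\chi.$$
For $t\in\bar X$ let $m(t)=\max\{\sup\psi,|pX_t+qY_{t^*}|\}$. Then $\max\{\chi^*,1-\epsilon\}\le m\le1$. If $\chi(t)>p\epsilon$, then $|pX_t|>\epsilon$, and the pigeonhole principle in each class modulo $p$ gives $m(t)=1$. It follows that $m\ge2\chi$ wherever $\chi\le1/2$. By Lemma~\ref{rows},
\begin{equation}\label{g1}
\gamma\ge p\int_{\bar X}(m-\chi).
\end{equation}

For $\beta<\chi^*/p$, the set $U_\beta$ in the proof of that lemma also contains $p\{\chi>p\beta\}+q\bar Y$. For these $\beta$ we use Lemma~\ref{3k4} in place of \eqref{level}, and obtain
\begin{equation}\label{g2}
\begin{split}
\gamma\ge{}&p\int_{\bar X}(m-\chi)-\int_{\bar X}(\chi^*-\chi)+\frac qp\int_{\bar Y}(\chi^*-p\psi)^+\\
&+\int_0^{\chi^*}\min\Big\{\frac{qv}p,\ |\{\chi>\beta\}|\Big\}\,d\beta.
\end{split}
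\end{equation}
If $qv\ge p|\bar X|$, this gives $\gamma\ge x+(p-1)\int_{\bar X}(m-\chi)$, and (A) holds. So assume that $qv=\eta p|\bar X|$ with $\eta<1$ and $|\bar X|>0$, and that $\gamma\le x$.

By \eqref{g1}, some $t\in\bar X$ has $4\chi(t)\ge3m(t)$. For it $m(t)=1$, so $\chi^*\ge3/4$. Also by \eqref{g1},
$$2x\le3x-\gamma\le\int_{\bar X}(6\chi-3m)\le3|D|,$$
which is the first part of (B).

The last integral in \eqref{g2} is at least $\eta x=\frac qpv\chi^*-\eta\int_{\bar X}(\chi^*-\chi)$. Thus $\Phi$ is at least the integral over $[0,1]\times G$ of
$$f=p(\psi-\chi)+\frac qp(\chi^*-p\psi)^++1_{\bar X}\big(p(m-\chi)-(1+\eta)(\chi^*-\chi)\big).$$
We claim that
\begin{equation}\label{pointwise}
f\ge\chi^*-\chi+3(1-\chi^*)1_D.
\end{equation}
Outside $\bar X$ we have $f\ge\max\{p\psi,\chi^*\}$, and on $D$ this is at least $3/2\ge3-2\chi^*$. On $\bar X$ we have
$$f\ge\chi^*-\chi+3(m+\psi-\chi-\chi^*).$$
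Here $m+\psi-\chi\ge\chi^*$ always. On $D$ it is at least $1$, because either $m=1$ or $m+\psi-\chi\ge1-\epsilon+\frac12-p\epsilon=1$. This proves \eqref{pointwise}, and integration gives
$$\Phi\ge\chi^*+3|D|(1-\chi^*)-x\ge\Theta-x.$$

Finally let $x=y<1$, so that $\psi=\chi$ almost everywhere. Since $q>p$ and $\eta<1$, the inequality \eqref{pointwise} is strict at almost every point with $\chi<\chi^*$. If these points form a null set, then $|D|=1$ and $\chi^*=x$, so $\Phi\ge3(1-x)>\Theta-x$. Thus (B) holds.
\end{proof}

\begin{proposition}\label{cont}
Let $q\ge3$, and let $\bar Y$ be generating and of width $1$. Then
$$e'\ge\min\{|E|,1-|E|\}.$$
If equality holds and $|E|<1$, then $|E|\le1/2$ and $E=V\times H_p\times H_q$ up to a null set, for some $V\subset\Lambda$.
\end{proposition}

\begin{proof}
Put $\nu=|E|$ and assume that $e'\le\min\{\nu,1-\nu\}$. By Lemma~\ref{path}, $\tau\ge\theta=(p+q)/(2q)$ on a set of positive measure. Hence $\sigma=\sum_j\sigma_j\ge\theta$, and
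$$\kappa:=2(1-\sigma)\le1-p/q.$$
If $p\ge2$, the same lemma with $p$ and $q$ exchanged gives a fibre of $E$ in $\Z_p$ of measure at least $1-1/(p+q+1)$. So Lemma~\ref{nested} applies.

Write $M=M(E'_c)$ and $\Delta=\sigma-\tau(c)$. We claim that
\begin{equation}\label{M}
M\ge p\Delta+\kappa\tau\quad\text{on }Y.
\end{equation}
We check the cases of Lemma~\ref{marg}(ii).
\begin{enumerate}
\item[(a)] Here $M\ge\frac pq\,q\Delta+(1-\frac pq)\tau$. If $\tau>0$, equality in \eqref{M} requires $\tau=q\Delta$ and $\sigma=\theta$, and hence $\tau<\theta$.
\item[(b)] Here $M\ge q\Delta+q(1-\sigma)$. Equality in \eqref{M} requires $\sigma=1$.
\item[(c)] If $2p\le q$, use $M\ge p\Delta+1/2$ and $\kappa\tau\le2\sigma(1-\sigma)<1/2$. If $2p>q$, use $M\ge q\Delta+\tau/2$ and $\kappa<1/2$. In both cases \eqref{M} is strict when $\tau>0$.
\end{enumerate}

Both $\int_Y\Delta$ and $\sum_j\int_0^{\sigma_j}(|Y|-|X_{j,\alpha}|)\,d\alpha$ equal $\sigma|Y|-\nu$. So \eqref{M} and Lemmas~\ref{cols} and~\ref{nested} give
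\begin{align*}
e'&\ge\kappa\nu+\sum_j\int_0^{\sigma_j}\Phi(X_{j,\alpha})\,d\alpha\ge\kappa\nu+\omega\sigma+(1-2\omega)\nu\\
&=\omega\sigma(1-\nu)+(1-\omega\sigma)\nu+2(1-\sigma)(1-\omega)\nu\ge\min\{\nu,1-\nu\}.
\end{align*}

Equality therefore holds throughout, and it holds almost everywhere in \eqref{M}. Looking at a point with $\tau\ge\theta$, we find that $\sigma=1$. Then $\kappa=0$, and $M\ge q\Delta$ forces $\Delta=0$ almost everywhere on $Y$. So $E=Y\times H_q$ up to a null set, and $|X_{j,\alpha}|=|Y|=\nu$ for all $\alpha<\sigma_j$. By Lemma~\ref{cols}, one of these sets has $\gamma\le e'$. The last assertion of Lemma~\ref{nested} completes the proof.
\end{proof}

\section{Large sets of integers}

Let $(A_k)$ be a sequence of normal sets with the same residues $R$ and $S$, such that
\begin{equation}\label{seq}
e(A_k)\le|A_k|-k.
\end{equation}
We usually drop the index and write $n=|A|$ and $L=\max A$. By Lemma~\ref{BS} and Proposition~\ref{length}, $n\to\infty$ and $L=O(n)$.

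Fix a nonprincipal ultrafilter. Limits are taken along it, and assertions about $A$ refer to a set of indices belonging to it. Let $\Omega$ be the group of integer sequences $x_k=O(L_k)$, modulo the ultrafilter. Give it the Loeb measure $\lambda$ obtained from counting measure divided by $rsL_k/(pq)$. Let $\mathbf A,\mathbf S\subset\Omega$ be the ultraproducts of the sets $A_k$ and $pA_k+qA_k$. Then
$$\nu:=\lambda(\mathbf A)=\lim|A|/|H(A)|>0.$$

\begin{lemma}\label{limit}
There are a group $G$ and a set $E\subset H$ as in Section 4, and a measure-preserving homomorphism $\pi:\Omega\to\R\times G\times\Z_p\times\Z_q$, with the following properties.
\begin{enumerate}
\item[(i)] The point $\pi(x)$ has first coordinate $\lim x_k/L_k$, and its other coordinates record the residues of $x$ modulo every integer.
\item[(ii)] Up to null sets, $E$ is the smallest set with $\mathbf A\subset\pi^{-1}(E)$, and $\pi^{-1}(pE+qE)\subset\mathbf S$.
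\item[(iii)] Every subset of $E$ of full measure has a generating projection to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frequency} is a sequence $\xi_k\in\R/\Z$, modulo the ultrafilter. It defines the character $x\mapsto\lim\exp(2\pi i\xi_kx_k)$ of $\Omega$. The frequencies form a divisible group with torsion subgroup $\Q/\Z$. Those with $\|\xi_k\|=O(1/L_k)$ form a divisible torsion-free subgroup $\mathcal O$. So the whole group is $\mathcal O\oplus\Q/\Z\oplus W$ for a rational vector space $W$.

Let $\rho_k(z)$ be the number of solutions $x,y\in A_k$ of $px+qy=z$, divided by $L_k$. Regard it as a function on the cyclic group of order $(p+q)L_k+1$. By Parseval's identity its normalized Fourier coefficients have bounded $\ell^1$ norm. Discarding those smaller than $\eta$ leaves $O(1/\eta)$ terms, with an error $O(\sqrt\eta)$ in $L^2$. Hence, on the interval $[0,(p+q)L]$ of $\Omega$, the function $\rho=\lim\rho_k$ is an $L^2$ limit of linear combinations of characters. Their frequencies lie in $\mathcal O\oplus\Q/\Z\oplus W_0$ for a countable subspace $W_0$ of $W$.

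The dual of the discrete group $\Q/\Z\oplus W_0$ is $G\times\Z_p\times\Z_q$, where $G$ is the product of the connected group $\widehat{W_0}$ and the groups $\Z_l$ for the primes $l\nmid pq$. Define $\pi(x)$ by $\lim x_k/L_k$ and by evaluating characters at $x$. For $\xi\notin\mathcal O$, the sum of $\exp(2\pi i\xi_kx)$ over any interval is $o(L_k)$. Therefore $\pi$ preserves measure. By construction, $\rho$ is almost everywhere a function of $\pi(z)$.

Let $f$ be the density of the image of $1_{\mathbf A}\lambda$ under $\pi$, and let $E_0=\{f>0\}$. Testing against continuous functions shows that the image of $\rho\lambda$ is a positive multiple of the image of $f\otimes f$ under $(a,b)\mapsto pa+qb$. So $\rho>0$ almost everywhere over the set where $1_{pE_0}*1_{qE_0}>0$.

Choose shrinking symmetric neighbourhoods of $0$ along which the local averages of $1_{pE_0}$ and $1_{qE_0}$ converge to these functions almost everywhere. This is possible because the averages converge in $L^1$. Let $E\subset E_0\cap H$ be a $\sigma$-compact set of full measure in $E_0$ such that, for all $a\in E$, the points $pa$ and $qa$ are density points of $pE_0$ and $qE_0$. The convolution is then positive on $pE+qE$. This proves (i) and (ii).

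We next show that $E$ meets each class of $S$ in positive measure; the proof for $R$ is the same. Otherwise $A=A_0\cup A_1$, where $A_1\ne\emptyset$ is the union of the $q$-components of size $o(n)$, and the $q$-components of $A_0$ have size at least $cn$ for some fixed $c>0$. For a $q$-component $j+qX$ of $A_1$ we have
$$p(j+qX)+qA=pj+q(pX+A).$$
Suppose that, for some such $X$, the set of residues of $px+A_0$ modulo $q$ depends on $x\in X$. Then $|pX+A_0|\ge|A_0|+cn$, and Lemma~\ref{BS} for $A_0$ gives $e(A)\ge(1+c-o(1))n$. If there is no such $X$, the sets $pA_0+qA_0$, $pA_1+qA_1$ and $pA_1+qA_0$ are disjoint, and $e(A)\ge n-1-2B$. Both conclusions contradict \eqref{seq}.

The open subgroups of $G$ are the $dG$ with $d$ coprime to $pq$. So if (iii) fails, then for some such $d>1$ there is a $d$-component $A_0$ with $n-o(n)$ elements. By normality there is a $y\in A\setminus A_0$. The sets $pA_0+qy$ and $py+qA_0$ are disjoint from $pA_0+qA_0$. By \eqref{seq} and Lemma~\ref{BS}, they differ in $o(n)$ elements, so their variances differ by $o(L^2)$. But these variances are $p^2$ and $q^2$ times that of $A_0$, which is of order $L^2$. This is a contradiction.
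\end{proof}

We first deduce the optimal form of \eqref{HR}.

\begin{theorem}\label{semi}
Let $p<q$ be coprime positive integers with $q\ge3$. There is a constant $C$ such that every normal set $A$ which is not $q$-semi-full satisfies
$$|p\cdot A+q\cdot A|\ge(p+q)\frac{q^2}{q^2-1}|A|-C.$$
\end{theorem}

\begin{proof}
Put $c=(p+q)/(q^2-1)<1$. If the theorem fails, there is a sequence with $e(A_k)\le c|A_k|-k$. We may assume that $R$ and $S$ are fixed, and that all the sets miss the same class $j+qu_0$ modulo $q^2$, where $j\in S$. Lemma~\ref{limit} gives a set $E$ with
$$|pE+qE|\le(p+q+c)\nu\le(p+q+c)|E|,$$
and with $\tau\le1-1/(sq)\le1-q^{-2}$ almost everywhere.

In this range the integrand of \eqref{pathineq} is at least $c\tau$, with equality only for $\tau=0$ and $\tau=1-q^{-2}$. Hence $s=q$ and, up to a null set, $E$ is the product of a subset of $\Gamma$ with the complement of the missing class.

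If $p\ge2$, then $E$ meets every class modulo $p^2$ of $H_p$ in positive measure. Otherwise its fibres in $\Z_p$ would have measure at most $1-p^{-2}$, and \eqref{pathineq} with $p$ and $q$ exchanged would give $|pE+qE|>(p+q+c)|E|$. We conclude that $A$ misses only one class modulo $q^2$, and that each $q$-component of $A$ meets $rp$ classes modulo $p^2$.

Let $Q_b$ be the $q$-component in the class $j+b$, and put $w=|Q_0|$. For $a\not\equiv0\pmod q$, let $Z_a$ be the $q^2$-component in the class $j+qu$, where $p(u-u_0)\equiv a\pmod q$. Let $Z$ be a largest $p$-component of $Z_a$. As $W$ runs over the $rp$ different $p^2$-components of $Q_b$, the sets $pZ+qW$ are disjoint. Thus
\begin{equation}\label{ZQ}
|pZ_a+qQ_b|\ge p|Z_a|+|Q_b|-p^2.
\end{equation}

The set $pZ_a+qQ_b$ lies in the class $pj+q(pu_0+j+a+b)$ modulo $q^2$, which we label by $a+b$ modulo $q$. Among the pairs with $a,b\not\equiv0$, the label $0$ occurs $q-1$ times and every other label occurs $q-2$ times. Average \eqref{ZQ} over the pairs with a given label, and put $N=pw+n-w$. Up to $O(1)$, the set $pQ_0+qA$ has at least $N/(q-1)$ elements with label $0$, and at least $N$ with other labels. The latter elements also include $pQ_0+qQ_0$. Applying Lemma~\ref{BS} to $Q_0$ and to $A\setminus Q_0$, we obtain
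$$e(A)\ge\frac{n+(p-1)w}{q-1}+\big(n-(q+1)w\big)^+-O(1).$$
The right side is least at $w=n/(q+1)$, where it equals $cn-O(1)$. This is a contradiction.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $p<q$ be coprime positive integers. There is a constant $C$ such that every normal set $A$ satisfies
$$|p\cdot A+q\cdot A|\ge(p+q)|A|+\min\{h(A),|A|\}-C.$$
\end{theorem}

\begin{proof}
By \eqref{FH} we may assume that $q\ge3$. If the theorem fails, there is a sequence with
$$e(A_k)\le\min\{h(A_k),|A_k|\}-k.$$
Using Lemma~\ref{shrink} and passing to a subsequence, we may assume that $R$ and $S$ are fixed and that $L=O(h(A))$. Then $0<\nu<1$.

Take $E$ from Lemma~\ref{limit}. Let $[a,b]$ be the smallest interval containing the first coordinate of almost every point of $E$, and delete the exceptional points. Put $E'=E\cup\{\pi(0),\pi(L)\}$. For $y\in\{0,L\}$, the set $p\mathbf A+qy\subset\mathbf S$ fills $\pi^{-1}(pE+q\pi(y))$ except for a set of measure $|E|-\nu$. Hence
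\begin{align*}
|pE+qE'|&\le\lambda(\mathbf S)+2(|E|-\nu)\\
&\le(p+q)\nu+\min\{\nu,1-\nu\}+2(|E|-\nu)\\
&\le(p+q)|E|+\min\{|E|,1-|E|\}-(p+q-3)(|E|-\nu).
\end{align*}
Proposition~\ref{cont} now gives $|E|=\nu\le1/2$ and
\begin{equation}\label{eq}
\lambda(\mathbf S)=|pE+qE'|=(p+q+1)\nu.
\end{equation}
Moreover, up to null sets,
$$E=V\times H_p\times H_q,\qquad\mathbf A=\pi^{-1}(E),\qquad\mathbf S=\pi^{-1}(pE+qE').$$
We choose $V$ to be $\sigma$-compact and such that every fibre of $E$ over $V$ has measure $1$.

Assume first that $p\ge2$, so that $r\ge2$. Since $0\in A$, we have $q\mathbf A\subset\mathbf S$, and so $qE\subset pE+qE'$ up to a null set. If $a>0$, a part of $qE$ of positive measure has first coordinate less than $(p+q)a$ and has $\Z_p$-coordinate not divisible by $p$. No point of $pE+qE'$ has both properties. Thus $a=0$. The same argument with $pL+q\mathbf A$ gives $b=1$.

So $V$ is generating and has width $1$. The fibres of $pE+qE$ over $pV+qV$ contain $qH_p\times pH_q$, which has measure $1$. By Lemma~\ref{3k4},
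$$|pE+qE|\ge|pV+qV|\ge(p+q)\nu+\min\{q(1-\nu),p\nu\}\ge(p+q+2)\nu,$$
contrary to \eqref{eq}.

Assume now that $p=1$. Let $Q=j+qX$ be a $q$-component of $A$. By the product structure, $w=|Q|=(\nu+o(1))L/q$, and $X$ has $q$ different $q$-components $u+qX_u$, each of size $(1/q+o(1))w$. The number $\gcd(X-X)$ is therefore bounded and coprime to $q$, and it equals $1$ by Lemma~\ref{limit}(iii). We claim that
$$|Q+qA|\ge(q+2)w-O(1).$$

Suppose that $\ell(X)\ge L/(q+1)$. Since $\nu\le1/2$ and $(q+1)^2<2q^2$, we have $\ell(X)\ge w+|X_u|$ for every $u$. Lemma~\ref{LS} gives
$$|Q+qQ|=\sum_u|X_u+X|\ge(q+2)w-3q.$$

Suppose instead that $\ell(X)<L/(q+1)$. Then $\ell(Q)<q(L-\ell(Q))$. So each $x\in Q$ satisfies $x<(q+1)\min Q$ or $x+qL>(q+1)\max Q$. This gives $w$ elements of $Q+q\{0,L\}$ outside $Q+qQ$, and the claim follows from Lemma~\ref{BS}.

Summing the claim over the $q$-components, we get $e(A)\ge n-O(1)$, a contradiction.
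\end{proof}

The inverse form of the theorem is immediate.

\begin{corollary}
Let $C$ be as in Theorem~\ref{main}. If $A$ is normal and $|p\cdot A+q\cdot A|=(p+q)|A|+b$ with $b<|A|-C$, then its hull has at most $|A|+b+C$ elements.
\end{corollary}

We end with the examples announced in the introduction. The set $q\cdot\{0,\dots,n-2\}\cup\{1\}$ has $h=n+O(1)$ and $e\le n+O(1)$. So it attains the bound of Theorem~\ref{main} up to a constant.

For $p\ge2$, the set $\{0\}\cup(1+p\cdot\{t,\dots,t+n-2\})$ has $h=n+2t+O(1)$ and $e\le n+pt/q+O(1)$. Taking $t=\lceil\eta n/2\rceil$ shows that the entry $|A|$ in the minimum cannot be replaced by $(1+\eta)|A|$.

Finally let $q\ge p+2$. Let $A$ consist of the integers of $[0,L]$ that are multiples of $q$ or have the form $1+qu$ with $pu\in\{0,\dots,p\}$ modulo $q$. Then $A$ occupies $p+q+1$ classes modulo $q^2$, its hull occupies $2q$, and $p\cdot A+q\cdot A$ occupies $p+q+2$. Hence
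$$e(A)\le\frac{p+q}{p+q+1}|A|+O(1)=\frac{p+q}{q-p-1}h(A)+O(1).$$
The coefficient of $h(A)$ in Theorem~\ref{main} therefore cannot exceed $(p+q)/(q-p-1)$, which tends to $1$ as $q\to\infty$ with $p$ fixed.

\end{document}
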